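\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\SO}{\mathrm{SO}(3)}
\newcommand{\TL}{\mathrm{TL}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Lab}{\mathcal{L}^{\mathrm{ab}}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\Mr}[1]{{}^1\!\mathcal{M}_{0,#1}(r)}
\newcommand{\Conf}{\operatorname{Conf}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\HBM}{H^{BM}}
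\newcommand{\ua}{\underline{a}}
\newcommand{\uk}{\underline{k}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\cupm}{\mathord{\cup}}
\newcommand{\capm}{\mathord{\cap}}

\title[The geometric construction of the $\mathrm{SO}(3)$ modular functors]
{A short proof of the geometric construction of the $\mathrm{SO}(3)$ modular functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Godfard proved that the genus $0$ $\SO$ quantum representations are, over $\Q(\zeta_r)$, the images of homology in Borel--Moore homology for configuration spaces with rank one coefficients. We give a short, self-contained proof. After splitting each puncture into punctures of color $1$, we write the map between the two homologies as $\rho\rho^t$, for one explicit map $\rho$ defined on tensors. The proof uses neither the representation theory of quantum groups nor homological models of Verma modules, and it works over any field.
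\end{abstract}

\maketitle

\section{Introduction}

This article gives a new proof of the main theorem of \cite{Godfard}, which realizes the $\SO$ quantum representations of pure braid groups in the cohomology of configuration spaces. We go directly from skein diagrams to cycles. The only results we take from the literature are the existence of Jones--Wenzl idempotents and the textbook properties of Borel--Moore homology.

\subsection{Modular functors and their geometric construction}

Let $r\geq 3$ be odd and let $\zeta_r$ be a primitive $r$-th root of unity. To colors $b,a_1,\dotsc,a_n$ between $0$ and $r-2$, skein theory attaches a $\Q(\zeta_r)$-local system $\cV_{\zeta_r}(b;\ua)$. It lives on the moduli stack $\Mr{n}$ of smooth rational curves with $n$ marked points and one orbifold point of order $r$. Suppose that $a_1+\dotsb+a_n=b+2m$. The abelian modular functor, with $m$ more points of color $-2$ and twisted by the signature, gives a rank one local system $\cL$ on $\Mr{n+m}/\Sym_m$. Let $p$ be the map forgetting these $m$ points.

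\begin{theorem*}[Godfard, see \ref{main}]
There is an isomorphism of $\Q(\zeta_r)$-local systems on $\Mr{n}$:
\begin{equation*}
\cV_{\zeta_r}(b;\ua)\simeq\im\left(R^mp_!\cL\lra R^mp_*\cL\right).
\end{equation*}
\end{theorem*}

Since $\cL$ has finite monodromy, it follows that $\cV_{\zeta_r}(b;\ua)$ has geometric origin and carries an integral variation of Hodge structures. That deduction \cite[\S6.2]{Godfard} uses only the statement above, and we do not repeat it. Nor do we revisit the further results of \cite{Godfard} on polarizations, lattices and gluing.

\subsection{The proof via one map and its transpose}\label{idea}

On a fiber $X$ of $p$, the problem is to find the image of the natural map $\iota:H_m(X;\cL)\to\HBM_m(X;\cL)$. Let $T_m$ be the space with orthonormal basis the $m$-element subsets of $\{1,\dotsc,N\}$, where $N=\sum_ia_i$. The skein module maps onto a subspace $S\subset T_m$, and the quantum representation is $S/(S\cap S^\perp)$.

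View the $i$-th puncture as a cluster of $a_i$ points, and draw a ray down from each of the $N$ points. A choice of $m$ rays is a Borel--Moore cycle, so we get a map $\rho:T_m\to\HBM_m(X;\cL)$. We prove that:
\begin{description}
\item[(A)] $\rho$ commutes with pure braids;
\item[(B)] $\ker\rho=S^\perp$;
\item[(C)] $\iota$ is a nonzero multiple of $\rho\rho^t$, where $\rho^t$ is the transpose of $\rho$.
\end{description}
By \textbf{(B)}, the image of $\rho^t$ is $S$. By \textbf{(C)}, the image of $\iota$ is then $\rho(S)\simeq S/(S\cap S^\perp)$.

\subsection{Relation to previous works}

\subsubsection*{Works via holomorphic forms}

Belkale and Fakhruddin \cite{BF} identify conformal blocks for any simple Lie algebra with images of the above kind; see also \cite{BFM}. They build on the integral solutions of the Knizhnik--Zamolodchikov equation \cite{SV} and on square integrability results going back to Ramadas \cite{Ramadas}. This approach has complex coefficients, and reaching the skein representations from it requires a further comparison of monodromies.

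\subsubsection*{Works via cycles and quantum groups}

Martel \cite{Martel}, following Felder and Wieczerkowski \cite{FW}, identifies relative homologies of configuration spaces with tensor products of Verma modules, compatibly with the $R$-matrix. Godfard's proof starts from this theorem and dualizes it. It then passes to absolute homologies by a cell decomposition, to finite-dimensional modules by comparing Verma modules over two integral forms, and to skein theory through negligible morphisms and the fusion rules.

We use none of these theorems, but we borrow several constructions. Our rays are Martel's multi-arcs, and our hairpins are Godfard's dual classes. The operator adding a boundary arc, and the rule for merging parallel arcs, come from \cite{FW,Martel}. Factoring $\iota$ through relative homology is also Godfard's strategy. In Proposition~\ref{presentation}, point (1) is a variant of a lemma of Bigelow \cite[Lemma~3.1]{Bigelow} (see also \cite{AP,Martel}), and point (3) is the topological content of \cite[\S5.2.3]{Godfard}. Both are proved here in a few lines. The direct sum in the proof of Proposition~\ref{kernel} plays the role of a section used in \cite[\S4.3]{Godfard}.

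\subsubsection*{The Temperley--Lieb case}

When all $a_i$ equal $1$, the construction goes back to Lawrence \cite{Lawrence} and Bigelow \cite{Bigelow}. The vanishing in Proposition~\ref{local}(3) is due to Bigelow \cite[proof of Theorem~5.1]{Bigelow}. Our one algebraic step, Proposition~\ref{orthogonal}, is a form of the two-row case of the kernel intersection theorem of James \cite{James} and Dipper--James \cite{DJ}. We prove it directly with diagrams.

\subsubsection*{Main contributions}

Godfard splits colors into $1$'s in order to compare Hermitian forms, once his theorem and its gluing property are known \cite[\S5.2.6]{Godfard}. We observe that splitting them at the outset proves the theorem itself, through \textbf{(A)}, \textbf{(B)} and \textbf{(C)}. All exact computations then take place in color $1$, where the Kauffman relation is read off from four eigenvectors of a half twist. Verma modules, integral forms, the operators $E^{(l)}$, the $R$-matrix and the fusion rules are no longer needed. What remains of the quantum group is one explicit operator $F$ and its divided powers.

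\subsection{Outline of the paper}

Section~\ref{definitions} defines the two local systems and Section~\ref{results} states the theorem. Section~\ref{tensors} describes $S$ and $S^\perp$. Section~\ref{geometry} proves \textbf{(A)}, \textbf{(B)} and \textbf{(C)}.

\section{\texorpdfstring{The two modular functors in genus $0$}{The two modular functors in genus 0}}\label{definitions}

\begin{notation}\label{setting}
Let $K$ be a field, $A\in K^\times$ and $q=A^2$. We assume that $\delta=1-q^{-2}$ is nonzero. Set $[k]=(q^k-q^{-k})/(q-q^{-1})$ and $[k]!=[1]\dotsm[k]$. Counting permutations by their inversions gives:
\begin{equation}\label{inversions}
\sum_{\pi\in\Sym_k}q^{\pm2\operatorname{inv}(\pi)}=q^{\pm k(k-1)/2}[k]!.
\end{equation}
We fix integers $a_1,\dotsc,a_n,b,m\geq0$ with $N=\sum_ia_i=b+2m$, and we assume that $[a_i]!\neq0$ in $K$ for all $i$.
\end{notation}

The \emph{$\SO$ case} is that of $K=\Q(\zeta_r)$ and $A=-\zeta_r$, with $r\geq3$ odd and $a_i,b\leq r-2$. There $q^2$ has order $r$, so the assumptions hold.

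\subsection{The abelian local system}

We write $\Conf_m(Z)$ for the space of $m$-element subsets of $Z$, and $P_n$ for the space of $n$-tuples $z$ of distinct points of $\C$. The fundamental group of $P_n$ is the pure braid group $PB_n$. Let $P_{n+m}/\Sym_m\to P_n$ be the forgetful fibration. Its fiber is $X_z=\Conf_m(\C\setminus\{z_1,\dotsc,z_n\})$. We call the $z_i$ \emph{punctures}, and the other $m$ points \emph{mobile}.

\begin{definition}
Give $z_i$ the charge $a_i$ and each mobile point the charge $-2$. Call a configuration \emph{generic} if its $n+m$ points have distinct abscissae. The local system $\Lab$ on $P_{n+m}/\Sym_m$ has fiber $K$ at generic configurations. Transport along a path is a product of one factor for each crossing, that is, for each exchange of the abscissae of two points. If their charges are $c$ and $c'$, the factor is:
\begin{equation}\label{crossing}
A^{-cc'}\text{ for a counterclockwise crossing,}\qquad A^{cc'}\text{ for a clockwise one.}
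\end{equation}
We set $\cL=\Lab\otimes\epsilon$, where $\epsilon$ is the signature local system of the mobile points.
\end{definition}

Thus $\cL$ has monodromy $-q^{-2}$ when two mobile points are exchanged, and $q^{2a_i}$ when one of them circles $z_i$.

\subsection{The skein module}

Let $\TL(d,d')$ be the $K$-span of crossingless diagrams with $d$ endpoints at the bottom and $d'$ at the top. Diagrams compose by stacking, and a circle equals $-q-q^{-1}$. Let $x\mapsto x^*$ be the linear map turning diagrams upside down. We denote by $\cupm_j$ and $\capm_j$ the cup and the cap in positions $j,j+1$, and set $e_j=\cupm_j\capm_j$. The braid group $B_N$ maps to $\TL(N,N)$ by the Kauffman relation:
\begin{equation}\label{kauffman}
\sigma_j\longmapsto A^{-1}+Ae_j,
\end{equation}
where $\sigma_j$ is the counterclockwise half twist.

If $[a]!\neq0$, there is a unique idempotent $f_a\in\TL(a,a)$ such that $e_jf_a=f_ae_j=0$ for all $j$, and such that $1-f_a$ is a combination of nonempty products of the $e_j$ \cite{Wenzl}. Set $f=f_{a_1}\otimes\dotsb\otimes f_{a_n}$.

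\begin{definition}
For $x,y\in f\,\TL(b,N)$, let $h(x,y)$ be the coefficient of the identity diagram in $y^*x$. We set:
\begin{equation*}
\cV(b;\ua)=f\,\TL(b,N)/\ker h.
\end{equation*}
A pure braid acts by \eqref{kauffman}, after its $i$-th strand is replaced by $a_i$ parallel strands in the blackboard framing. In the $\SO$ case we write $\cV_{\zeta_r}(b;\ua)$.
\end{definition}

\begin{remark}
In \cite[\S4.1]{Godfard}, which follows \cite{BHMV}, one starts from $f\,\TL(b,N)f_b$ and conjugates the coefficients of $y$. The quotient is the same, since $x-xf_b\in\ker h$ and conjugation fixes $f$. The mirror convention for braids replaces $A$ by $A^{-1}$ in both \eqref{crossing} and \eqref{kauffman}. The relative choice in these two formulas is forced by the case $m=0$ of the theorem.
\end{remark}

\section{Main results}\label{results}

The stack $\Mr{n}$ is the quotient of $P_n$ by the connected group $G=\C\rtimes\C^*$, acting by $z\mapsto u^rz+c$. In the $\SO$ case, full twists act on $\cV_{\zeta_r}(b;\ua)$ and $\cL$ by powers of $q$. Hence these local systems descend to $\Mr{n}$ and $\Mr{n+m}/\Sym_m$.

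\begin{theorem}[{\cite[Theorem 3.3]{Godfard}}]\label{main}
Suppose that $r\geq3$ is odd, that $n\geq2$, and that $b,a_1,\dotsc,a_n\in\{0,\dotsc,r-2\}$ satisfy $\sum_ia_i=b+2m$ for an integer $m$. If $p:\Mr{n+m}/\Sym_m\to\Mr{n}$ is the forgetful map, then as $\Q(\zeta_r)$-local systems:
\begin{equation*}
\cV_{\zeta_r}(b;\ua)\simeq\im\left(R^mp_!\cL\lra R^mp_*\cL\right).
\end{equation*}
\end{theorem}

For $m<0$ the form $h$ vanishes and both sides are read as $0$. For $m\geq0$ we prove the following more general statement.

\begin{theorem}[Homological form]\label{homological}
Under the assumptions of Notation~\ref{setting}, there is an isomorphism of representations of $PB_n$ over $K$:
\begin{equation*}
\cV(b;\ua)\simeq\im\left(\iota:H_m(X_z;\cL)\lra\HBM_m(X_z;\cL)\right).
\end{equation*}
\end{theorem}

\begin{proof}[Reduction of Theorem~\ref{main} to Theorem~\ref{homological}]
As $G$ is connected, $PB_n$ surjects onto the fundamental group of $\Mr{n}$. So it suffices to compare the monodromies of $PB_n$. The pullback of $p$ to $P_n$ is the locally trivial fibration with fiber $X_z$. The stalk of $R^mp_!\cL\to R^mp_*\cL$ is thus $H^m_c(X_z;\cL)\to H^m(X_z;\cL)$, and Poincar\'e duality identifies it equivariantly with $\iota$.
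\end{proof}

\section{A tensor construction of the skein module}\label{tensors}

\subsection{\texorpdfstring{The subspace $S$}{The subspace S}}

Let $V=Kv_0\oplus Kv_1$. The space $V^{\otimes d}$ has a basis $v_s$ indexed by words $s\in\{0,1\}^d$. We grade it by the number of $1$'s, and give it the symmetric bilinear form $\langle\cdot,\cdot\rangle$ for which this basis is orthonormal. We write $\Omega=v_{0\dotsm0}$ for any $d$, and $T_k$ for the part of degree $k$ of $V^{\otimes N}$. Define:
\begin{equation*}
\cupm=Av_{01}-A^{-1}v_{10}\in V^{\otimes 2},\qquad \capm=-\langle\cupm,\cdot\rangle.
\end{equation*}
These satisfy the two zigzag identities and $\capm(\cupm)=-q-q^{-1}$. So a diagram in $\TL(d,d')$ acts as a map $V^{\otimes d}\to V^{\otimes d'}$. This action is classical, see for example \cite{FK}. In particular $B_N$ acts on $T_m$.

Cut $\{1,\dotsc,N\}$ into consecutive blocks of sizes $a_1,\dotsc,a_n$. Call $j$ \emph{internal} if $j$ and $j+1$ lie in the same block. We define three subspaces of $T_m$:
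\begin{equation*}
W=\TL(b,N)\,\Omega,\qquad J=\sum_{j\text{ internal}}(\im\cupm_j)\cap T_m,\qquad S=W\cap J^\perp.
\end{equation*}

\begin{proposition}\label{skein}
The map $x\mapsto x\Omega$ induces a $PB_n$-equivariant isomorphism $\cV(b;\ua)\simeq S/(S\cap S^\perp)$.
\end{proposition}

\begin{proof}
The map is equivariant and sends $f\,\TL(b,N)$ onto $fW\subset W$. The space $J^\perp$ is the common kernel of the internal caps, so $f$ projects $T_m$ onto it. Hence $fW=S$. The transpose of $y\in\TL(b,N)$ is $(-1)^my^*$, and every diagram in $\TL(b,b)$ other than the identity kills $\Omega$. So $\langle x\Omega,y\Omega\rangle=(-1)^mh(x,y)$.
\end{proof}

\subsection{\texorpdfstring{The orthogonal of $S$}{The orthogonal of S}}

For a word $s$, set $c_j(s)=\sum_{i<j}(1-2s_i)$. Let $F_j$ send $v_s$ to $0$ if $s_j=1$. If $s_j=0$, let it change $s_j$ to $1$ and multiply by $q^{-c_j(s)}$. On each $V^{\otimes d}$, define:
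\begin{equation*}
F=\sum_jF_j,\qquad F^{(l)}=\sum_{j_1<\dotsb<j_l}F_{j_1}\dotsm F_{j_l}.
\end{equation*}
We have $F_j^2=0$, and $F_jF_i=q^2F_iF_j$ for $i<j$. So, by \eqref{inversions}:
\begin{equation}\label{divided}
F^l=q^{l(l-1)/2}[l]!\,F^{(l)}.
\end{equation}

The operator $F$ commutes with each $\capm_j$. Indeed, $\capm_j(F_j+F_{j+1})=0$ because $\capm(v_{10}+q^{-1}v_{01})=0$, and deleting $01$ or $10$ from a word does not change the $c_i$ of the other letters. These formulas hold over $\Lambda=\Z[A^{\pm1}]$, with $A$ an indeterminate, where $[l]!$ can be cancelled in \eqref{divided}. Hence every $F^{(l)}$ commutes with caps, over $\Lambda$ and therefore over $K$.

\begin{proposition}\label{orthogonal}
We have $W^\perp=\sum_{l\geq1}F^{(l)}T_{m-l}$. Consequently:
\begin{equation*}
S^\perp=J+\sum_{l\geq1}F^{(l)}T_{m-l}.
\end{equation*}
\end{proposition}

\begin{proof}
For $k\leq m$, let $\cW_k$ be the set of diagrams in $\TL(N-2k,N)$ with $k$ cups and no cap. We use two observations.
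\begin{description}
\item[(i)] The vectors $w\Omega\in T_k$, for $w\in\cW_k$, are linearly independent. Indeed, the lexicographically largest word in $w\Omega$ has its $1$'s at the left ends of the cups, and these ends determine $w$.
\item[(ii)] A vector of degree $l\leq d$ in $V^{\otimes d}$ that is killed by all caps is a multiple of $F^{(l)}\Omega$. Indeed, the coefficients of $\dotsm01\dotsm$ and $\dotsm10\dotsm$ in it determine each other, so such vectors form at most a line. The vector $F^{(l)}\Omega$ is one of them and is nonzero.
\end{description}

Let $Z_k=\{y\in T_m\mid w^*y=0\text{ for all }w\in\cW_k\}$. Then $Z_0=0$. Also $Z_m=W^\perp$, since the $w\Omega$ with $w\in\cW_m$ span $W$. So it is enough to show that for $k<m$:
\begin{equation*}
Z_{k+1}=Z_k+F^{(m-k)}T_k.
\end{equation*}
The diagrams of $\cW_{k+1}$, turned upside down, are exactly the $\capm_jw^*$ with $w\in\cW_k$. They kill $Z_k$. They kill $T_k$ for degree reasons, hence also $F^{(m-k)}T_k$. This gives one inclusion.

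Conversely, let $y\in Z_{k+1}$. By \textbf{(ii)}, for each $w\in\cW_k$ there is $\mu_w\in K$ with $w^*y=\mu_wF^{(m-k)}\Omega$. For $u\in T_k$ we have $w^*u=(-1)^k\langle w\Omega,u\rangle\Omega$. So by \textbf{(i)}, some $u\in T_k$ satisfies $w^*u=\mu_w\Omega$ for all $w\in\cW_k$. Then $y-F^{(m-k)}u\in Z_k$.
\end{proof}

\section{The geometric construction}\label{geometry}

\subsection{On Borel--Moore homology}

We use the following standard facts, for coefficients in a rank one local system (see \cite[Chapter~V]{Bredon}). A closed subset $Z'\subset Z$ gives a long exact sequence:
\begin{equation*}
\dotsb\lra\HBM_k(Z')\lra\HBM_k(Z)\lra\HBM_k(Z\setminus Z')\lra\dotsb
\end{equation*}
whose second map is called restriction. The module $\HBM_*(\R^d)$ is free of rank one and lies in degree $d$, while $\HBM_*([0,\infty)\times Z)=0$. Finally, let $Z$ be an oriented $2m$-manifold of finite type, possibly with boundary. Over a field, intersection is a perfect pairing:
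\begin{equation}\label{duality}
H_m(Z,\partial Z;\cL)\times\HBM_m(Z;\cL^\vee)\lra K.
\end{equation}

\subsection{Cycles in configuration spaces}

\subsubsection{Splitting the punctures}\label{splitting}

Let $\Sigma=\R\times(-1,1]\subset\C$. It contains its top edge $\lambda$, which we orient from left to right, but not its bottom edge. Take $z_1<\dotsb<z_n$ real, and let $D_i$ be a small closed disk centered at $z_i$. Choose real points $p_1<\dotsb<p_N$ such that the $i$-th block lies in the interior of $D_i$. Set:
\begin{equation*}
C=\Sigma\setminus\bigcup_iD_i\ \subset\ C'=\Sigma\setminus\{p_1,\dotsc,p_N\}.
\end{equation*}
Then $M=\Conf_m(C)$ is open in $M'=\Conf_m(C')$. Both are topological manifolds, whose boundaries consist of the configurations meeting $\lambda$. Let $X\subset X'$ be their interiors. The open inclusion $X\subset X_z$ is a homotopy equivalence. It induces isomorphisms on homology and, by duality, on Borel--Moore homology. So we replace $X_z$ by $X$.

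Give each $p_j$ the charge $1$. The resulting local system on $M'$ restricts to $\cL$ on $M$, because the exponent in \eqref{crossing} is additive in each charge. We call it $\cL$ too, and usually omit it from the notation. A braid acts on homology by pushing cycles along an isotopy and transporting their coefficients. A pure braid in $PB_n$ is realized by a compactly supported isotopy moving the $D_i$ by translations. This isotopy moves the $p_j$ by the cabled braid. By the same additivity, the restriction $\HBM_m(M')\to\HBM_m(X)$ is therefore $PB_n$-equivariant.

\subsubsection{Arcs}

Up to the end of \S\ref{colorone} we take coefficients in $\Lambda=\Z[A^{\pm1}]$. Identities between classes then specialize to $K$.

An \emph{arc} is an oriented, piecewise smooth line embedded as a closed subset of $C$ or $C'$. Let $\alpha_1,\dotsc,\alpha_d$ be disjoint arcs and let $k_1+\dotsb+k_d=m$. The configurations with $k_i$ points on each $\alpha_i$ form a closed subset homeomorphic to $\R^m$. Numbering the points orients this cell, and renumbering changes the orientation by the signature. So the cell has a canonical fundamental class with coefficients in $\epsilon$. A flat section of $\Lab$ over it then defines a Borel--Moore class with coefficients in $\cL$, written:
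\begin{equation*}
\alpha^{(\uk)}=\alpha_1^{(k_1)}\dotsm\alpha_d^{(k_d)}.
\end{equation*}
We drop the exponents $(1)$. The section is taken equal to $1$ at some generic configuration, so the class is defined up to a power of $A$. We write $\doteq$ for equality up to such a power. In exact equalities, the section is $1$ when each point is near the start of its arc.

These classes are invariant under proper isotopy, the section being transported. Relations come from the following move. Let $\Delta$ be a closed, simply connected region bounded by arcs, and let $\beta$ be a system of arcs disjoint from $\Delta$, carrying $m-1$ points. Letting the last point range over $\Delta$ gives a locally finite chain. Hence $(\partial\Delta)\,\beta=0$, where the sections of the terms are related by transport through $\Delta$. We call this \emph{sweeping} $\Delta$.

\begin{definition}
The \emph{rays} $\gamma_1,\dotsc,\gamma_N\subset C'$ are parallel open segments, going from the bottom edge up to $p_1,\dotsc,p_N$. They are very slightly tilted, so that $\gamma_j$ lies just to the left of $p_j$. The ray $g_i\subset C$ is parallel to them, aims at $z_i$ and stops at $D_i$. The \emph{hairpin} $\eta_j$ is the boundary of a thin neighborhood of $\gamma_j\cup\{p_j\}$, oriented clockwise. See Figure~\ref{picture}.
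\end{definition}

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\draw[thick,->] (0,1.5) -- (8.5,1.5) node[right] {$\lambda$};
\draw[dashed] (0,-1.5) -- (8.5,-1.5);
\fill[black!10] (2.5,0) circle (0.8);
\fill[black!10] (6,0) circle (0.8);
\node at (3.5,0.8) {$D_1$};
\node at (7,0.8) {$D_2$};
\foreach \x in {2.1,2.9,6}{
  \draw (\x-0.2,-1.5) -- (\x,0);
  \draw[->] (\x-0.2,-1.5) -- (\x-0.14,-1.05);
  \fill (\x,0) circle (1.3pt);
}
\node[above] at (2.1,0) {$p_1$};
\node[above] at (2.9,0) {$p_2$};
\node[below] at (1.9,-1.5) {$\gamma_1$};
\node[below] at (2.7,-1.5) {$\gamma_2$};
\node[below] at (5.8,-1.5) {$\gamma_3$};
\draw[->] (5.5,-1.5) -- (5.703,0.042) arc (172:-8:0.3) -- (6.1,-1.5);
\node[right] at (6.15,-1.15) {$\eta_3$};
\draw[thick,dotted] (6,0) -- (5.8,1.5);
\node[left] at (5.85,1.15) {$\overline{\gamma}_3$};
\end{tikzpicture}
\caption{Rays, a hairpin and a mirrored ray for $\ua=(2,1)$.}
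\label{picture}
\end{figure}

\begin{proposition}\label{local}
The following relations hold in the presence of any other arcs lying outside the region concerned.
\begin{enumerate}
\item The product of $k$ parallel copies of an arc $\alpha$ is $\doteq[k]!\,\alpha^{(k)}$.
\item $\eta_j=\delta\gamma_j$.
\item $\eta_j\gamma_j=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The copies lie in a closed band $\alpha\times[0,1]$. Collapse the band onto $\alpha$, and discard the collisions, which occur only at the final time. This is a locally finite homology from the product to $k!$ copies of $\Conf_k(\alpha)$, one for each ordering $\pi$ of the points. The ordering $\pi$ is reached from the identity by $\operatorname{inv}(\pi)$ exchanges, all in the same direction. We conclude by \eqref{inversions}.

For (2) and (3), turn $\gamma_j$ slightly about $p_j$ to get rays $\gamma^-$ on its left and $\gamma^+$ on its right. The region between $\eta_j$ and $\gamma^-\cup\gamma^+$ avoids $\gamma_j$. Sweeping it replaces $\eta_j$ by $\gamma^--\gamma^+$, where the section is carried from $\gamma^-$ to $\gamma^+$ over the top of $p_j$.

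In case (2), turn $\gamma^+$ onto $\gamma^-$ below $p_j$. The point has then made one clockwise turn around $p_j$. This contributes $q^{-2}$, so $\eta_j=(1-q^{-2})\gamma_j$.

In case (3), turn the pair $(\gamma_j,\gamma^+)$ onto $(\gamma^-,\gamma_j)$. The two points have then been permuted cyclically around $p_j$. This loop is made of one clockwise exchange and one clockwise turn around $p_j$. It contributes $q^2q^{-2}=1$, so the two terms cancel.
\end{proof}

\subsubsection{Generators and relations}

\begin{proposition}\label{presentation}
The following hold over $\Lambda$ and over $K$. They also hold with $M'$, $X'$ and the $\gamma_j$ in place of $M$, $X$ and the $g_i$.
\begin{enumerate}
\item The classes $g^{(\uk)}$, with $\sum_ik_i=m$, form a basis of $\HBM_m(M)$.
\item In this basis, $\lambda^{(l)}g^{(\uk)}$ involves only those $g^{(\uk')}$ with $k_i'\geq k_i$ for all $i$.
\item The kernel of $\HBM_m(M)\to\HBM_m(X)$ is spanned by the classes $\lambda^{(l)}g^{(\uk)}$ with $l\geq1$ and $l+\sum_ik_i=m$.
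\end{enumerate}
\end{proposition}

\begin{proof}
Let $\Gamma=\bigcup_ig_i$. Filter $M$ by the closed subsets of configurations with at most $d$ points off $\Gamma$. The strata are $\Conf_{m-d}(\Gamma)\times\Conf_d(C\setminus\Gamma)$, and $C\setminus\Gamma$ is homeomorphic to a closed half-plane. For $d\geq1$, translating a configuration in the half-plane until it touches the boundary splits off a factor $[0,\infty)$. So these strata have no Borel--Moore homology, and $\HBM_m(M)=\HBM_m(\Conf_m(\Gamma))$. This is (1). The same argument applies to the closed subset of configurations with at least $k_i$ points on each $g_i$, and gives (2).

The kernel in (3) is the image of $\HBM_m(\partial M)$. Filter $\partial M$ by the number $d$ of points off $\Gamma\cup\lambda$. The strata are disjoint unions of copies of $\R^{m-d}\times\Conf_d(\R^2)$. Sorting points by abscissa, as in \cite{FN}, divides $\Conf_d(\R^2)$ into open cells of dimension $d+e$, where $e$ is the number of distinct abscissae. So for $d\geq1$, all cells of the stratum have dimension greater than $m$, and its $\HBM_m$ vanishes. Hence $\HBM_m(\partial M)$ is spanned by the cells with $d=0$, which are the $\lambda^{(l)}g^{(\uk)}$.
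\end{proof}

\subsubsection{\texorpdfstring{Computations in color $1$}{Computations in color 1}}\label{colorone}

Define $\rho':T_m\to\HBM_m(M')$ by $\rho'(v_s)=\gamma^{(s)}$, the product of the rays $\gamma_j$ with $s_j=1$. Let $I_j$ be the open segment from $p_j$ to $p_{j+1}$.

\begin{proposition}\label{rays}\leavevmode
\begin{enumerate}
\item If $s$ has degree $m-l$, then $\lambda^{(l)}\gamma^{(s)}\doteq\delta^l\rho'(F^{(l)}v_s)$.
\item If $y=v_{s'}\otimes\cupm\otimes v_{s''}\in T_m$ has its cup in positions $j,j+1$, then $\rho'(y)=A\,I_j\,\gamma^{(s'00s'')}$.
\item The map $\rho'$ commutes with $B_N$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Sweep the region between $\lambda$ and the hairpins. To go from the far left to the start of $\eta_j$, the point passes over punctures and mobile points of total charge $c_j(s)$. By \eqref{crossing} and Proposition~\ref{local}(2),(3), we get for $l=1$:
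\begin{equation*}
\lambda\,\gamma^{(s)}=\sum_jq^{-c_j(s)}\eta_j\,\gamma^{(s)}=\delta\rho'(Fv_s).
\end{equation*}
For general $l$, take $l$ parallel copies of $\lambda$, normalized with the points of higher copies further to the left. Apply this computation to each copy, from the lowest to the highest. The product of the copies with $\gamma^{(s)}$ is then $\delta^l\rho'(F^lv_s)$. By Proposition~\ref{local}(1) and \eqref{divided}, this is the claim multiplied by $[l]!$. We can cancel $[l]!$, since $\HBM_m(M')$ is free over $\Lambda$.

(2) Sweeping the region below $I_j$ gives $I_j=\gamma_{j+1}-q^{-1}\gamma_j$. The factor $q^{-1}$ comes from passing under $p_j$ from right to left. Now $A(v_{01}-q^{-1}v_{10})=\cupm$.

(3) Realize $\sigma_j$ in a thin neighborhood $U$ of $[p_j,p_{j+1}]$. By freeness, it suffices to check equivariance on the vectors $y=v_{s'}\otimes u\otimes v_{s''}$, where $u$ is in positions $j,j+1$ and runs through a basis of $V^{\otimes2}$ over the fraction field of $\Lambda$. We take:
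\begin{equation*}
v_{00},\qquad Fv_{00}=v_{10}+q^{-1}v_{01},\qquad F^2v_{00}=[2]v_{11},\qquad\cupm.
\end{equation*}
The operator \eqref{kauffman} multiplies the first three by $A^{-1}$, as $\capm$ kills them. It multiplies the last by $-A^3$.

Let $u=F^kv_{00}$. Consider $k$ nested hairpins, each enclosing $\gamma_j$, $\gamma_{j+1}$ and $U$. By the computation in (1), applied to these two punctures, their product with $\gamma^{(s'00s'')}$ is $\delta^k\rho'(y)$. This cycle avoids $U$. So the only crossing in $\sigma_j$ is that of the two punctures, and the class is multiplied by $A^{-1}$.

Let $u=\cupm$, and use (2). The half twist reverses the orientation of $I_j$. The two punctures cross each other, and each crosses the mobile point on $I_j$. So the class is multiplied by $-A^{-1}A^2A^2=-A^3$.
\end{proof}

\subsection{\texorpdfstring{The map $\rho$ and its transpose}{The map rho and its transpose}}

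We return to coefficients in $K$. Composing $\rho'$ with restrictions, we define:
\begin{equation*}
\widetilde\rho:T_m\lra\HBM_m(M),\qquad\rho:T_m\lra\HBM_m(X).
\end{equation*}
By Proposition~\ref{rays}(3) and \S\ref{splitting}, $\rho$ is $PB_n$-equivariant. This is \textbf{(A)}. The next two propositions are \textbf{(B)} and \textbf{(C)}.

\begin{proposition}\label{kernel}
The kernel of $\rho$ is $S^\perp$.
\end{proposition}

\begin{proof}
For a word $s$, let $\uk(s)$ record the number of $1$'s in each block. The tuples so obtained are those with $k_i\leq a_i$ for all $i$; call them \emph{small}. Write $\HBM_m(M)=E\oplus E'$, where $E$ is spanned by the $g^{(\uk)}$ with $\uk$ small, and $E'$ by the other basis vectors.

In $C$, the rays of the $i$-th block become parallel copies of $g_i$. So for $l\geq0$, for $s$ of degree $m-l$ and for $\uk=\uk(s)$, Proposition~\ref{local}(1) gives:
\begin{equation}\label{fusion}
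\bigl(\lambda^{(l)}\gamma^{(s)}\bigr)\big|_M\doteq[k_1]!\dotsm[k_n]!\;\lambda^{(l)}g^{(\uk)}.
\end{equation}
The scalar is nonzero, since $[a_i]!\neq0$.

We first show that $\ker\widetilde\rho=J$. For internal $j$, the segment $I_j$ lies in one of the $D_i$. So $\widetilde\rho(J)=0$ by Proposition~\ref{rays}(2). The space $T_m/J$ is spanned by the words that are nondecreasing within each block. By \eqref{fusion} with $l=0$, these words map to a basis of $E$. Hence $\widetilde\rho$ has kernel $J$ and image $E$.

Now consider the generators $\lambda^{(l)}g^{(\uk)}$ of the kernel of restriction to $X$. Those with $\uk$ not small lie in $E'$, by Proposition~\ref{presentation}(2). Those with $\uk$ small span $\widetilde\rho\bigl(\sum_{l\geq1}F^{(l)}T_{m-l}\bigr)\subset E$, by \eqref{fusion} and Proposition~\ref{rays}(1). This last space is therefore the intersection of the kernel with $E$. So $\ker\rho=J+\sum_{l\geq1}F^{(l)}T_{m-l}$, which is $S^\perp$ by Proposition~\ref{orthogonal}.
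\end{proof}

We denote reflection in the real axis by a bar. It preserves $X$ and $X'$, fixes abscissae and reverses every crossing. So it carries $\cL$ to $\cL^\vee$, respecting the trivializations at generic configurations. We get a $K$-linear isomorphism $\HBM_m(X;\cL)\simeq\HBM_m(X;\cL^\vee)$. Using the intersection pairing \eqref{duality} on $X$, define:
\begin{equation*}
\rho^t:H_m(X)\lra T_m,\qquad\langle\rho^t(x),y\rangle=x\cdot\overline{\rho(y)}.
\end{equation*}
Both pairings are perfect, so $\im\rho^t=(\ker\rho)^\perp$.

\begin{proposition}\label{factorization}
We have $\iota=\pm\delta^m\rho\rho^t$.
\end{proposition}

\begin{proof}
The mirror image $Z$ of $M'$ is a manifold with interior $X'$, in which points may reach the bottom edge. By Proposition~\ref{presentation}(1), the classes $\overline\gamma^{(\uk)}$, for $k_1+\dotsb+k_N=m$, form a basis of $\HBM_m(Z;\cL^\vee)$.

Let $\eta^{\uk}$ be the product of $k_j$ nested copies of each $\eta_j$, with their endpoints included. It is a compact relative cycle, and so gives a class in $H_m(Z,\partial Z;\cL)$. A copy of $\eta_j$ meets $\overline\gamma_j$ once, transversally, and meets no other $\overline\gamma_i$. Hence $\eta^{\uk}\cdot\overline\gamma^{(\uk')}$ is zero for $\uk\neq\uk'$, and is a nonzero scalar $u_{\uk}$ for $\uk=\uk'$. Suppose that $\uk$ is a word $s\in\{0,1\}^N$. Since $\eta_j$ meets $\overline\gamma_j$ before it passes over $p_j$, both sections equal $1$ at the intersection point. So $u_s$ is an orientation sign, which depends only on $m$.

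By \eqref{duality}, the image of $x\in H_m(X)$ in $H_m(Z,\partial Z)$ is thus:
\begin{equation*}
\sum_{\uk}u_{\uk}^{-1}\bigl(x\cdot\overline\gamma^{(\uk)}\bigr)\,\eta^{\uk}.
\end{equation*}
Restricting this class to $X'$ and then to $X$ gives $\iota(x)$. In $\HBM_m(X')$, Proposition~\ref{local}(2) turns each innermost hairpin into $\delta$ times a ray. So $\eta^{\uk}$ restricts to $0$ if some $k_j\geq2$, by Proposition~\ref{local}(3), and $\eta^s$ restricts to $\delta^m\gamma^{(s)}$. Finally, $x\cdot\overline\gamma^{(s)}=x\cdot\overline{\rho(v_s)}$ because $x$ is supported in $X$. Therefore:
\begin{equation*}
\iota(x)=\pm\delta^m\sum_s\langle\rho^t(x),v_s\rangle\,\rho(v_s)=\pm\delta^m\rho\rho^t(x).\qedhere
\end{equation*}
\end{proof}

\subsection{Proof of Theorems \ref{main} and \ref{homological}}

By Proposition~\ref{kernel}, the image of $\rho^t$ is $(S^\perp)^\perp=S$. As $\delta\neq0$, Propositions~\ref{factorization}, \ref{kernel} and \ref{skein} give in turn:
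\begin{equation*}
\im\iota=\rho(S)\simeq S/(S\cap S^\perp)\simeq\cV(b;\ua).
\end{equation*}
The isomorphism sends the class of a skein element $x$ to $\rho(x\Omega)$. It is defined over $K$, and it is $PB_n$-equivariant by \textbf{(A)}. This proves Theorem~\ref{homological}, and hence Theorem~\ref{main}.\qed

\begin{thebibliography}{99}

\bibitem{AP} C.~A.-M. Anghel and M.~Palmer, \emph{Lawrence--Bigelow representations, bases and duality}, arXiv:2011.02388.

\bibitem{BF} P.~Belkale and N.~Fakhruddin, \emph{Conformal blocks in genus zero and the KZ connection}, arXiv:2302.00798.

\bibitem{BFM} P.~Belkale, N.~Fakhruddin and S.~Mukhopadhyay, \emph{Motivic factorisation of KZ local systems and deformations of representation and fusion rings}, arXiv:2309.16993.

\bibitem{Bigelow} S.~Bigelow, \emph{Homological representations of the Iwahori--Hecke algebra}, Geom. Topol. Monogr. \textbf{7} (2004), 493--507.

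\bibitem{BHMV} C.~Blanchet, N.~Habegger, G.~Masbaum and P.~Vogel, \emph{Topological quantum field theories derived from the Kauffman bracket}, Topology \textbf{34} (1995), 883--927.

\bibitem{Bredon} G.~E. Bredon, \emph{Sheaf theory}, second edition, Graduate Texts in Mathematics 170, Springer, 1997.

\bibitem{DJ} R.~Dipper and G.~James, \emph{Representations of Hecke algebras of general linear groups}, Proc. London Math. Soc. \textbf{52} (1986), 20--52.

\bibitem{FW} G.~Felder and C.~Wieczerkowski, \emph{Topological representations of the quantum group $U_q(sl_2)$}, Comm. Math. Phys. \textbf{138} (1991), 583--605.

\bibitem{FN} R.~Fox and L.~Neuwirth, \emph{The braid groups}, Math. Scand. \textbf{10} (1962), 119--126.

\bibitem{FK} I.~Frenkel and M.~Khovanov, \emph{Canonical bases in tensor products and graphical calculus for $U_q(\mathfrak{sl}_2)$}, Duke Math. J. \textbf{87} (1997), 409--480.

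\bibitem{Godfard} P.~Godfard, \emph{Construction of Hodge structures on the $\mathrm{SO}(3)$ modular functors}, arXiv:2402.16804.

\bibitem{James} G.~D. James, \emph{The representation theory of the symmetric groups}, Lecture Notes in Mathematics 682, Springer, 1978.

\bibitem{Lawrence} R.~J. Lawrence, \emph{Homological representations of the Hecke algebra}, Comm. Math. Phys. \textbf{135} (1990), 141--191.

\bibitem{Martel} J.~Martel, \emph{A homological model for $U_q\mathfrak{sl}(2)$ Verma modules and their braid representations}, Geom. Topol. \textbf{26} (2022), 1225--1289.

\bibitem{Ramadas} T.~R. Ramadas, \emph{The ``Harder--Narasimhan trace'' and unitarity of the KZ/Hitchin connection: genus $0$}, Ann. of Math. \textbf{169} (2009), 1--39.

\bibitem{SV} V.~Schechtman and A.~Varchenko, \emph{Arrangements of hyperplanes and Lie algebra homology}, Invent. Math. \textbf{106} (1991), 139--194.

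\bibitem{Wenzl} H.~Wenzl, \emph{On sequences of projections}, C. R. Math. Rep. Acad. Sci. Canada \textbf{9} (1987), 5--9.

\end{thebibliography}

\end{document}
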